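# How Far HyperLogLog Extends: A Zero–One Law for Double-Logarithmic Sketches

Claude

*Autonomous unpublished manuscript*

## Abstract

HyperLogLog counts distinct keys with a composable sketch of $O(\log\log n)$ bits. Cohen extended this size bound to concave sublinear statistics $\sum_x f(w_x)$ of key frequencies and asked where such extensions end.

We answer the question for all nondecreasing $f$. We give an explicit parameter of $f$ that is polynomially related to the optimal sketch size. No factor of $\log n$ is lost, so we obtain a zero–one law for sketches of size $(\log\log n)^{O(1)}$.

There are three different boundaries. Sample-based sketches stop at linear growth, as Cohen suspected. General sketches go further: a regular subquadratic $f$ can be estimated over a stream in $O(\log\log n)$ bits exactly when $f(w)/w$ grows by at most a polylogarithmic factor. If size is measured in expectation, all regular subquadratic functions qualify. In particular, each frequency moment with $1<p<2$ has a composable sketch of expected size $O(\epsilon^{-2}(\log\log n+\log\epsilon^{-1}))$, although every sketch for it has maximum size $\Omega(\log n)$.

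## 1 Introduction

A data set $W$ is a multiset of elements, each with a key and a positive integer value. The weight $w_x$ of key $x$ is the total of its values, and $n$ is an upper bound on $\mathsf{Sum}(W)=\sum_x w_x$. The task is to estimate the $f$-statistic
$$f(W)=\sum_x f(w_x)$$
from a small summary, when the elements are streamed or spread over many machines.

For distinct counting, HyperLogLog [12] achieves any fixed relative error with $O(\log\log n)$ bits, given access to random hash functions. Cohen [9] obtained the same size for nonnegative combinations of the functions $1-e^{-tw}$. These include $\log(1+w)$ and $w^p$ for $p<1$. She also approximated all other concave statistics to within 12%. Her sketches map each element to random output keys and feed them to a duplicate-insensitive counter. The method was developed further by Cohen and Geri [10] and by Pettie and Wang [22].

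For sketches of size $(\log n)^{O(1)}$ the picture is well understood. Braverman and Ostrovsky [7] characterized the monotone statistics that have such sketches, and [6] extended the classification to most nonmonotone ones. Pettie and Wang [22] and Wang [23] gave sketches of $O(\epsilon^{-2}\log^2 n)$ bits for large families. These results do not distinguish sizes below $\log n$.

Below $\log n$, even the moments $f(w)=w^p$ were unresolved. For $1<p\le2$, linear sketches use $O(\epsilon^{-2}\log n)$ bits [1, 15]. Jayaram and Woodruff [16] improved this to $O(\epsilon^{-2}(\log\log n+\log\epsilon^{-1}+\log d))$ for aggregation networks of diameter $d$. This gives no gain on a stream, and they noted that with free hash functions only an $\Omega(\epsilon^{-2})$ lower bound was known. Braverman and Zamir [4] proved that the linear sketch is optimal at $p=2$, but their argument does not cover $1<p<2$. Improved bounds in that range are known for randomly ordered streams [8] and for total communication with a coordinator [24].

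This leaves the question of which statistics have sketches on the scale of HyperLogLog.

### Contributions overview and organization

Our main result determines the optimal sketch size for every nondecreasing $f$, up to a fixed power of that size. The upper bound is a composable sketch, and the lower bound holds for all streaming algorithms. For regular subquadratic functions we determine the streaming size up to a constant factor.

The table shows some consequences for streams at fixed accuracy. Its first row is known [9, 22], as is the maximum size for $w^2$ [1, 4].

| $f(w)$ | sample-based | maximum size | expected size |
|---|---|---|---|
| $w^p$, $p\le1$ | $\Theta(\log\log n)$ | $\Theta(\log\log n)$ | $\Theta(\log\log n)$ |
| $w\log^k(1+w)$, $k>0$ | $\Omega(\log^k n)$ | $\Theta(\log\log n)$ | $\Theta(\log\log n)$ |
| $w\,2^{\sqrt{\log w}}$ | $2^{\Omega(\sqrt{\log n})}$ | $\Theta(\sqrt{\log n})$ | $\Theta(\log\log n)$ |
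| $w^p$, $1<p<2$ | $\Omega(n^{1-1/p})$ | $\Theta(\log n)$ | $\Theta(\log\log n)$ |
| $w^2$ | $\Omega(\sqrt n)$ | $\Theta(\log n)$ | $\Theta(\log n)$ |

Section 2 defines the model and states the theorems. Sections 3 and 4 prove the lower bounds.

Section 5 constructs the general sketch. It uses the observation that a counter modulo $M$ measures Cohen's complement Laplace transform at a complex argument. A modulus large enough to cover the superlinear growth and the steepness of $f$ suffices, and it costs only $\log M$ bits.

Section 6 gives an approximate counter for signed sums that is small in expectation, and applies it to moments. Section 7 proves the tight streaming bounds, and Section 8 lists the remaining gaps.

## 2 Sketch size and growth parameters

Logarithms are binary. The function $f$ is nondecreasing on the nonnegative integers, with $f(0)=0$ and $f(1)=1$. (A nonzero $f$ with $f(1)=0$ needs linear space, by the usual reduction from indexing.) Keys come from an unbounded domain.

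The state of a sketch is a bit string. A *streaming* sketch computes a new state from the current state and the next element. A *composable* sketch maps single elements to states and merges pairs of states, and it must work for every merge tree. Every composable sketch is thus a streaming sketch.

Operations may depend on $f,n,\epsilon$ and may use fresh coins and a shared random oracle. As in [9, 16, 22], the oracle is not charged. Neither is the computation within one operation. Everything retained between operations is charged, so there is no free clock. The input and the merge tree are fixed independently of the randomness.

A sketch has *accuracy* $\epsilon$ *up to* $n$ if, whenever $\mathsf{Sum}(W)\le n$, its estimate lies in $(1\pm\epsilon)f(W)$ with probability at least $2/3$. Its *maximum size* is the length of the longest state that it can reach on these inputs. Its *expected size* is the expected length of the state, maximized over these inputs and their orders or merge trees. We assume that $\epsilon\le1/20$ and that $n$ is sufficiently large.

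A *$\delta$-step* is a pair of integers $1\le d\le b\le n$ with $f(b)\ge(1+\delta)f(b-d)$. We write it as $(b,d)$. Every $(b,b)$ is a $\delta$-step. Define
$$\Gamma(n)=\max_{1\le a\le b\le n}\frac{f(b)/b}{f(a)/a},\qquad H_\delta(n)=\max_{\delta\text{-steps }(b,d)}\frac bd,$$
$$Q_\delta(n)=\max_{1\le a\le n}\sum_{i\ge0}4^{-i}R_i(a),\qquad\text{where}\quad R_i(a)=\max_{\substack{\delta\text{-steps }(b,d)\\ d\le2^ia}}\frac{f(b)}{f(a)}.$$
These measure superlinear growth, local steepness, and quadratic growth summed over scales. The definitions give $R_i(a)\le2^i\Gamma H$. Using also the step $(n,n)$, we have
$$Q\le2\Gamma H,\qquad \Gamma\le f(n)\le4n^2Q,\qquad H\le n.\tag{1}$$
The parameter that governs sketch size is
$$\Phi_\delta(n)=\min\{n,\ Q_\delta(n)+\log H_\delta(n)+\log\Gamma(n)+\log\log n\}.$$

**Theorem 2.1.** The following hold for every $f$, with constants that depend only on $\epsilon$.

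1. Some composable sketch with accuracy $\epsilon$ up to $n$ has maximum size $O(\Phi_{\epsilon/4}(n)^6)$.
2. Every streaming sketch with accuracy $\epsilon$ up to $n^5$ has maximum size $\Omega(\Phi_{20\epsilon}(n))$.

**Corollary 2.2 (zero–one law).** The $f$-statistic has composable sketches of maximum size $(\log\log n)^{O(1)}$ at every fixed accuracy if and only if $Q_\delta$, $\log H_\delta$ and $\log\Gamma$ are $(\log\log n)^{O(1)}$ for every fixed $\delta>0$. The same holds for streaming sketches.

Call $f$ *regular subquadratic* if there are constants $\kappa\ge2$ and $1\le p<2$ such that
$$f(b)/f(a)\le\min\{(b/a)^\kappa,\ \kappa(b/a)^p\}\qquad\text{for all }1\le a\le b.\tag{2}$$
This class contains all concave functions and the first four rows of the table.

**Theorem 2.3.** Fix $\epsilon$ and a regular subquadratic $f$. Among streaming sketches with accuracy $\epsilon$ up to $n$, the optimal maximum size is $\Theta(\log\log n+\log\Gamma(n))$, and the optimal expected size is $\Theta(\log\log n)$.

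**Theorem 2.4.** Fix $1<p<2$. The moment $\sum_xw_x^p$ has a composable sketch with accuracy $\epsilon$ up to $n$ and expected size $O(\epsilon^{-2}(\log\log n+\log\epsilon^{-1}))$.

Theorem 2.4 removes the diameter from the bound of [16], for expected message length. By Theorem 2.3 it cannot be removed for maximum size in our model. By Lemma 4.3 it cannot be removed at $p=2$, even in expectation.

## 3 The cost of superlinear growth

Fix $1\le a\le b\le n$ and put
$$g=\min\left\{\frac{f(b)/b}{f(a)/a},\ \frac nb\right\},\qquad t=\lceil b/a\rceil\le 2b/a.$$
A *random element* has value $a$ and a key drawn uniformly from a finite set $U$. Here and in Section 4, $U$ is so large that accidental key collisions have total probability below $0.001$. All sketches in this section have accuracy $\epsilon$ up to $n$.

### 3.1 Sample-based sketches

Call a composable sketch *sample-based* if, given the oracle, its merge is deterministic, associative, commutative and idempotent. The element mapping may be any randomized function. This covers every element mapping followed by a duplicate-insensitive sketch such as HyperLogLog or MinHash. The next theorem confirms the suspicion stated at the end of [9].

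**Theorem 3.1.** A sample-based sketch has maximum size $S\ge g/75-6$, even if its estimator is told $\mathsf{Sum}(W)$.

*Proof.* We may assume $g\ge12$. Let $N=\lfloor gb/(4a)\rfloor$, so that $N/t\ge g/12$. Start with $N$ random elements. Form $W_0$ by adding $t$ more random elements. Form $W_1$ by adding instead $t$ elements of value $a$ that share one random key.

Both sums equal $(N+t)a\le n$. We have $f(W_1)\ge f(b)$, and barring collisions, $f(W_0)\le2Nf(a)\le f(b)/2$. The two final states must therefore differ with probability at least $0.33$.

Fix the oracle and let $\beta=(S+6)/N$. Call a state *unstable* if merging in a random element changes it with probability greater than $\beta$. The state of the first $N$ elements absorbs the image of each of them. By a union bound over states, it is unstable with probability at most $2^{S+1}e^{-\beta N}<0.01$.

Each of the $2t$ added elements is, by itself, a random element independent of the first $N$. If the state absorbs each of their images, the two final states agree. Hence $0.01+2t\beta\ge0.33$, which gives $S+6\ge0.16N/t\ge g/75$. ∎

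### 3.2 Arbitrary sketches

Without idempotence the cost is logarithmic in $g$. The proof uses the stationary-distribution method from finite-memory statistics [14, 18].

**Lemma 3.2.** A streaming sketch has maximum size $S\ge\frac13\log g-O(1)$.

*Proof.* We may assume that $g$ is large. Put $N=gb/(400a)$ and $\beta=100t/N\le80000/g$. Consider two random streams, each of which stops with probability $1/N$ before every step. The first consists of random elements. For the second we draw $y\in U$ uniformly. Each of its elements is $(y,a)$ with probability $\beta$ and is a random element otherwise.

Each stream has length at most $200N$, and hence sum at most $n$, with probability at least $0.995$. In that case the first has statistic at most $f(b)/2$, barring collisions. The second stops before its $t$th copy of $y$ with probability at most $t/(\beta N)=0.01$. So the total variation distance between the final states, averaged over the oracle and $y$, is at least $0.3$.

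Fix the oracle. There are $m<2^{S+1}$ states. Transitions that are undefined, or that leave this set, may be redirected arbitrarily. Let $P_y$ be the transition matrix for the element $(y,a)$, and let $P=\mathsf E_yP_y$. By Markov's inequality, 99% of the keys $y$ satisfy $P_y\le100m^2P$ entrywise.

The law $\pi$ of the first final state is the stationary law of a Markov chain. This chain resets to the initial state with probability $1/N$ and otherwise follows $P$. The law $\pi'$ of the second final state arises in the same way from $(1-\beta)P+\beta P_y$.

For the keys $y$ above, every transition probability of the second chain is between $1-\beta$ and $1+100\beta m^2$ times that of the first. Both chains are irreducible on the same set of reachable states. The Markov chain tree theorem [18] says that $\pi(s)$ is proportional to the sum, over spanning trees directed toward $s$, of the product of their transition probabilities. Thus
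$$\pi'(s)\ge\left(\frac{1-\beta}{1+100\beta m^2}\right)^m\pi(s)\ge(1-101\beta m^3)\,\pi(s).$$
It follows that $0.01+101\beta m^3\ge0.3$, so $m^3=\Omega(g)$. ∎

For $f(w)=w^p$ with $p>1$, the choice $a=1$, $b=\lfloor n^{1/p}\rfloor$ gives $g=\Omega(n^{1-1/p})$.

## 4 The cost of steepness and quadratic growth

The other terms of $\Phi$ are lower bounds even on expected size. In this section $\delta=20\epsilon$.

**Lemma 4.1.** A streaming sketch with accuracy $\epsilon$ up to $n$ has expected size $\Omega(\log\log n)$. With accuracy $\epsilon$ up to $2n$, it has expected size $\Omega(\log H_\delta(n))$.

*Proof.* Suppose Alice holds $i$ and Bob holds $j$, both in $\{1,\dots,m\}$. Deciding whether $i\ge j$ takes $\Omega(\log m)$ bits of one-way public-coin communication, for any constant error below $1/2$ [19]. Alice can send a sketch state, giving up if it is longer than 20 times the expected size.

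For the first claim she inserts $4^i\le n$ distinct keys with value 1, and Bob recovers $i$ from the estimate. For the second, take a step $(b,d)$ and $m=\lfloor b/d\rfloor$. Alice gives one key weight $id$, and Bob adds $b-jd$. The final weight is at least $b$ if $i\ge j$, and at most $b-d$ otherwise. ∎

For $Q$ we adapt the multiscale argument that Braverman and Zamir [4] gave for the second moment. We need a chain inequality for Hellinger distance, of the kind used in [17].

**Lemma 4.2.** Let two finite Markov processes have the same initial law and transition kernels $P_r$ and $P'_r$. Let $\eta$ be the expectation, along the first process, of $\sum_r\|\sqrt{P'_r}-\sqrt{P_r}\|_2^2$, with the kernels evaluated at the current state. The total variation distance between the path laws is at most $7\eta+2\sqrt\eta$.

*Proof.* Along the first process, let $z_r=\sqrt{P'_r/P_r}-1$, evaluated on the $r$th transition. Write $h_r$ for the $r$th squared distance. Given the past, $\mathsf Ez_r=-h_r/2$ and $\mathsf Ez_r^2\le h_r$. Hence $\mathsf E\sum z_r^2\le\eta$ and $\mathsf E|\sum z_r|\le\eta/2+\sqrt\eta$.

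The distance equals $\mathsf E(1-\prod(1+z_r)^2)_+$. Some $z_r$ is below $-1/2$ with probability at most $4\eta$. Otherwise, the inequality $\ln(1+z)\ge z-z^2$ bounds the integrand by $2|\sum z_r|+2\sum z_r^2$. ∎

**Lemma 4.3.** A streaming sketch with accuracy $\epsilon$ up to $n^5$ has expected size $\Omega(\min\{n,Q_\delta(n)\})-O(1/\epsilon)$.

*Proof.* Fix an $a$ that attains $Q$. The numbers $R_i(a)$ are constant for $i\ge\lceil\log n\rceil$, so the indices $i\le\lceil\log n\rceil$ carry at least $3/4$ of the sum. For these indices, let $R_i$ be the largest power of two not exceeding $\min\{R_i(a),n4^i\}$. Retain only those with $R_i\ge4\cdot2^i/\delta$. Over the retained indices,
$$\sum_i4^{-i}R_i\ge\tfrac38\min\{n,Q\}-8/\delta.\tag{3}$$

We may assume that some index is retained. Let $N=\max_iR_i\le4n^3$. Feed the sketch random elements $X_1,\dots,X_N$, and let $M_s$ be its state after $s$ of them. Let $\omega$ consist of the oracle and all coins. For $s\ge2\ell$ define, in nats,
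$$I_\ell(s)=I\big(M_s;\,X_{(s-2\ell,\,s-\ell]}\ \big|\ X_{\le s-2\ell},\,\omega\big).$$
These windows are disjoint for different powers of two $\ell$. By the chain rule, $\sum_\ell I_\ell(s)$ is at most the entropy of $M_s$. That entropy is $O(S+1)$, where $S$ is the expected size.

Fix a retained $i$ and a step $(b,d)$ that attains $R_i(a)$. Put
$$t=2^i,\qquad R=R_i,\qquad D=N/R,\qquad \ell=N/(4t),\qquad m=R/(4t).$$
Fix an offset $0\le o<2\ell$ and set $s_r=o+2\ell r$ for $r=0,\dots,t$. Each window $(s_{r-1},s_{r-1}+\ell]$ splits into $m$ blocks of length $D$. Given $y\in U^D$, form the *planted* stream by overwriting one uniformly chosen block in each of the $t$ windows with the keys $y$.

Draw $y$ uniformly. At the end of either the original or the planted stream, add weight $b-d$ to every key of $y$. The total weight is at most $2Nn\le n^5$. Barring collisions, the original stream now has statistic
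$$V_0=Nf(a)+Df(b-d)\le2Df(b).$$
Since $ta\ge d$, the planted stream has statistic at least
$$(N-tD)f(a)+Df(b)\ \ge\ V_0+Df(b)(\delta/2-t/R)\ \ge\ (1+\delta/8)V_0.$$
The sketch separates these values. The two streams have the same law before $s_0$ and after $s_t$. So the two laws of $(M_{s_0},\dots,M_{s_t})$ are at distance at least $0.3$, on average over $\omega$ and $y$.

Fix $\omega$ and the state at time $s_{r-1}$. Let $P_r$ and $P_r^y$ be the original and planted laws of $M_{s_r}$. By convexity, $\mathsf E_y\,\mathrm{KL}(P_r^y\|P_r)$ is at most the average information between $M_{s_r}$ and one block of the window. The blocks are independent, so this is at most $1/m$ times the information between $M_{s_r}$ and the whole window. Its average over $\omega$ and the original stream is thus at most $I_\ell(s_r)/m$.

The squared distance in Lemma 4.2 is at most the KL divergence. That lemma and Jensen's inequality therefore give $\sum_{r=1}^tI_\ell(s_r)\ge m/100$. Different offsets use different times, so
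$$\sum_{s\le N}I_\ell(s)\ge\frac{2\ell m}{100}=\frac{N}{800}\,4^{-i}R_i.$$
Different indices $i$ have different $\ell$. Sum over $i$, divide by $N$, and apply (3). ∎

*Proof of Theorem 2.1(2).* If $Q>n$, use Lemma 4.3. Otherwise (1) gives $\Gamma(n)\le n^4$, so Lemma 3.2, applied up to $n^5$, has $g=\Gamma(n)$ for a suitable pair $a\le b\le n$. Combine it with Lemmas 4.1 and 4.3. ∎

## 5 Laplace measurements at complex points

### 5.1 Modular registers

Fix an integer $M\ge4$, and put $\alpha=2\pi/M$ and $\gamma=\tan(\alpha/2)$. Define
$$e_\gamma(z)=1-e^{-\gamma z}\cos z=\operatorname{Re}\big(1-e^{-(\gamma-\mathrm i)z}\big).$$

Let $\nu\ge0$ be integrable on $(0,\infty)$. A *register for $\nu$* is a residue $Y$ modulo $M$. The oracle gives each key an independent Poisson process of points $\theta$ with intensity $\nu$, and gives each point a uniform sign. For each point of key $x$, an element $(x,v)$ draws a fresh Poisson variable with mean $v\theta/\sin\alpha$. It adds this variable to $Y$ with the sign of the point. Registers merge by addition.

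**Lemma 5.1.** $\mathsf E\cos(\alpha Y)=\exp\big(-\sum_x\int e_\gamma(\theta w_x)\,\nu(\theta)\,d\theta\big)$.

*Proof.* The total count $Z$ of a point $\theta$ of key $x$ is Poisson with mean $w_x\theta/\sin\alpha$. Since $(1-e^{\mathrm i\alpha})/\sin\alpha=\gamma-\mathrm i$, we have $\mathsf Ee^{\mathrm i\alpha Z}=e^{-(\gamma-\mathrm i)\theta w_x}$. Averaging over the sign leaves the real part. The exponential formula for Poisson processes gives the claim. ∎

As $M\to\infty$, these registers become the continuous linear measurements of [22, 23]. We show that a small $M$ is enough.

### 5.2 A signed inverse transform

Signed transforms were used in [9, 23]. We construct one for an arbitrary monotone $f$. Let $\delta=\epsilon/4$, and assume for now that $Q\le n$. Put $J=\lfloor\log_{1+\delta}f(n)\rfloor$, which is $O(\epsilon^{-1}\log n)$ by (1), and put $\Lambda=(J+1)\Gamma H$.

**Lemma 5.2.** There are an integrable signed function $\nu$ and a modulus $M=O(\Lambda/\epsilon)$ such that, for all integers $1\le w\le n$:

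- (a) $\int e_\gamma(\theta w)\,\nu(\theta)\,d\theta\in(1\pm\epsilon/2)f(w)$;
- (b) $\int e_\gamma(\theta w)\,|\nu(\theta)|\,d\theta\le\rho f(w)$, where $\rho=O(Q\log(2H))$;
- (c) $\int\min\{1,\theta w\}\,|\nu(\theta)|\,d\theta=O(\Lambda)f(w)$.

*Proof.* For $0\le j\le J$, let $b_j$ be the least $w$ with $f(w)\ge(1+\delta)^j$. Put $c_0=d_0=1$. For $j\ge1$ put $c_j=\delta(1+\delta)^{j-1}$ and $d_j=b_j-b_{j-1}+1$. Each $(b_j,d_j)$ is a $\delta$-step. We first show that
$$\sum_jc_j\frac{\min\{w,b_j\}}{d_j}\le\Lambda f(w),\qquad \sum_jc_j\min\Big\{1,\frac{w^2}{d_j^2}\Big\}\le4Qf(w).\tag{4}$$
In the first sum, $c_j\le f(b_j)$ and $1/d_j\le H/b_j$, so each term is at most $\Gamma Hf(w)$. In the second, group the terms by the least $i\ge0$ with $d_j\le2^iw$. If $j$ is the last index in group $i$, the coefficients of the group total at most $(1+\delta)^j\le f(b_j)\le R_i(w)f(w)$. Each is multiplied by at most $4^{1-i}$. This proves (4).

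Let $T_j$ be a sum of three independent uniform variables on $[-d_j/6,d_j/6]$. For real $w$ define
$$\phi_j(w)=\Pr\big[\,|w-T_j|>b_j-d_j/2\,\big].$$
This is $0$ for $|w|\le b_j-d_j$ and $1$ for $|w|\ge b_j$. If $(1+\delta)^i\le f(w)<(1+\delta)^{i+1}$, then $\phi_j(w)=1$ for $j\le i$ and $\phi_j(w)=0$ for $j\ge i+2$. So $\sum_jc_j\phi_j(w)\in(1\pm\delta)f(w)$.

Fourier inversion of $1-\phi_j$ gives $\phi_j(w)=\int_0^\infty(1-\cos\theta w)\,k_j(\theta)\,d\theta$, where
$$k_j(\theta)=\frac{2\sin((b_j-d_j/2)\theta)}{\pi\theta}\left(\frac{\sin(d_j\theta/6)}{d_j\theta/6}\right)^3.$$
Since $|k_j(\theta)|\le\min\{b_j,1/\theta\}\min\{1,(6/(d_j\theta))^3\}$, we have
$$\int|k_j|=O(\log(2b_j/d_j)),\qquad\int\theta|k_j|=O(1/d_j),\qquad\int\theta^2|k_j|=O(1/d_j^2).\tag{5}$$
Take $\nu=\sum_jc_jk_j$. By (5), $\int\min\{1,\theta w\}|k_j|=O(\min\{w,b_j\}/d_j)$. So (c) follows from (4).

For (a), compare $\int e_\gamma(\theta w)k_j$ with $\phi_j(w)$. If $w\le2b_j$, they differ by at most $\gamma w\int\theta|k_j|=O(\gamma w/d_j)$. If $w>2b_j$, we use the identity
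$$\int e_\gamma(\theta w)\,k_j(\theta)\,d\theta=\mathsf E\,\phi_j(w+\gamma wC),$$
where $C$ is a standard Cauchy variable. Here $\phi_j(w+\gamma wC)=\phi_j(w)=1$ unless $\gamma C<-1/2$, an event of probability $O(\gamma)$. In both cases the difference is $O(\gamma\min\{w,b_j\}/d_j)$. By (4) the total error is $O(\gamma\Lambda)f(w)$. This is at most $\epsilon f(w)/4$ for a suitable $M=O(\Lambda/\epsilon)$.

For (b), use $e_\gamma(z)\le\min\{2,\gamma z+z^2\}$. By (5), $\int e_\gamma(\theta w)|k_j|$ is $O(\log(2H))$ when $d_j\le w$, and $O(\gamma w/d_j+w^2/d_j^2)$ otherwise. Now apply (4). ∎

### 5.3 The composable sketch

*Proof of Theorem 2.1(1).* If $Q>n$, store the weights of hashed keys in $O(n\log n)$ bits. Otherwise split $\nu=\nu_+-\nu_-$ into its positive and negative parts, and put
$$\psi_\pm=\sum_x\int e_\gamma(\theta w_x)\,\nu_\pm(\theta)\,d\theta,\qquad\Psi=\max\{\psi_+,\psi_-\}.$$
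Assume that $W$ is nonempty. By Lemma 5.2, $\psi_+-\psi_-\in(1\pm\epsilon/2)f(W)$ and $f(W)/2\le\Psi\le\rho f(W)$.

At each level $h=-1,\dots,\lceil\log(4\rho nf(n))\rceil$, use $k$ independent registers for each of $2^{-h}\nu_+$ and $2^{-h}\nu_-$. Let $\hat\mu_h^\pm$ be the two averages of $\cos(\alpha Y)$. Their means are $\exp(-2^{-h}\psi_\pm)$. One register has variance at most $2\mathsf E(1-\cos\alpha Y)\le2^{1-h}\Psi$.

Put $h_0=\lfloor\log\Psi\rfloor$. By Chebyshev's inequality, all averages at levels $h\ge h_0$ are within $\xi$ of their means, except with probability $O(1/(k\xi^2))$. Take $\xi$ to be a small multiple of $\epsilon/\rho$. Take $k=O(\rho^2/\epsilon^2)$ so that this probability is below $0.01$.

The estimator finds the largest $h$ with $\min\{\hat\mu_h^+,\hat\mu_h^-\}\le1/2$ and returns $2^h(\ln\hat\mu_h^--\ln\hat\mu_h^+)$. (It returns 0 if this is undefined.) The smaller mean is at most $e^{-1}$ at level $h_0$, and at least $e^{-1/2}$ above level $h_0+1$. So $h\in\{h_0,h_0+1\}$. Both means there are at least $e^{-2}$. The estimate is therefore within $O(\xi\Psi)\le\epsilon f(W)/2$ of $\psi_+-\psi_-$.

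It remains to avoid storing all levels. Call a level *touched* if some element draws a nonzero Poisson count in it, and let $T$ be the highest touched level. A point $\theta$ of key $x$ produces a nonzero count with probability at most $M\min\{1,\theta w_x\}$. By Lemma 5.2(c), level $h$ is touched with probability $O(kM\Lambda\,2^{h_0-h})$. For some $\Delta=O(\log(kM\Lambda))$, we thus have $T\le h_0+\Delta$ with probability $0.99$.

The sketch stores $T$ and the levels from $T-\Delta$ to $T$. All higher levels are zero. A merge takes the larger $T$ and adds the registers in the new window, whose values are known in both operands. The result does not depend on the merge tree. With probability $0.99$ it determines every level $h\ge h_0$.

By (1), $\log k$, $\log M$ and $\Delta$ are all $O(L)$, where $L=\log(\epsilon^{-1}\Gamma H\log n)$. The maximum size is
$$O\big(\epsilon^{-2}\,Q^2\log^2(2H)\,L^2\big).\tag{6}$$
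For fixed $\epsilon$ and $Q\le n$, (1) gives $Q+L=O(\Phi)$. So (6) is $O(\Phi^6)$. ∎

## 6 Signed counters of small expected size

A Morris counter [21] has error proportional to the total of its increments. This is too large for a signed sum with heavy cancellation. The counter below sums exactly on a few randomly chosen blocks and uses a telescoping identity to remain unbiased. The telescoping is in the spirit of multilevel Monte Carlo [13], which [24] applies across accuracy levels.

Fix $1<q<2$ and put $\lambda=\lceil\log n\rceil+1$. Let $\operatorname{round}(z)$ be $\lfloor z\rfloor$ or $\lceil z\rceil$, chosen at random to have mean $z$. For a sequence of numbers, called *items*, let $S_I$ be the sum over an interval $I$. Let $V$ be the maximum of $\sum_I|S_I|^q$ over families of disjoint intervals.

We use the von Bahr–Esseen inequality [3]: martingale differences satisfy $\mathsf E|\sum\xi_i|^q\le2\sum\mathsf E|\xi_i|^q$.

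### 6.1 Counting a sequence

**Lemma 6.1.** Let $n^{-O(1)}\le\eta\le1$. There is a counter that reads at most $n$ integer items and can then be *closed*. It maintains an integer estimate of their sum and a nondecreasing noise level $\chi$. The estimate is always at most $(\lambda/\eta)^{O(1)}$ times the total absolute value of the items.

If that total is at most $2^{\lambda^3}$, the expected size is $O(\log(\lambda/\eta))$. Moreover, the following hold conditioned on an input-independent event of probability at least $1-n^{-10}$.

- (a) The error $\xi$ after closing has $\mathsf E\xi=0$ and $\mathsf E|\xi|^q\le\eta V$.
- (b) For every $y>0$, $\Pr[\chi\text{ ever exceeds }y]\le\eta V/y^q$. The largest error between items while $\chi\le y$ has second moment at most $y^2$.

Part (b) does not need the bound on the total.

*Proof.* **Blocks.** We form nested blocks at levels $0,\dots,\lambda$, as in a skip list. The level-0 blocks are the items. For $1\le j<\lambda$, the end of a level-$(j-1)$ block also ends the current level-$j$ block with probability $1/2$. The single level-$\lambda$ block is the whole sequence. When a block ends, its successor opens. Closing ends all open blocks, lowest level first.

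Draw this structure for $n$ items. With probability at least $1-n^{-10}$, no block has more than $c=20\lambda$ children. This is the event in the statement. For (a) and (b) we fix such a structure.

Each block of positive level is *watched* independently with probability $\beta=\lambda^{-4}$, decided when it opens. Put $K=(c+2)/\beta$, and let $R\ge2\lambda K$ be a parameter.

**Updates.** The counter stores a unit $\tau$, initially 1, and integers $A$ and $N$, initially 0. Its estimate is $A\tau$. A *doubling* sets $\tau\leftarrow2\tau$, $A\leftarrow\operatorname{round}(A/2)$ and $N\leftarrow0$.

When a block $B$ ends, let $T_B$ be $S_B$ truncated toward zero to a multiple of the current $\tau$. For the top block let $T_B=S_B$. Define
$$D_B=T_B-\sum_{B'\text{ child of }B}T_{B'}.$$
Then $\sum_BD_B$ is the true sum. At positive levels, $D_B$ is a signed sum of at most $c+1$ truncation errors, so $|D_B|\le(c+1)\tau$.

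When an item $a$ arrives, the counter doubles until $|a|\le R\tau$. It then handles the blocks that end with this item, lowest level first. To handle a block $B$, at this time or at closing, it sets
$$u=\begin{cases}D_B/\tau&\text{if $B$ has level }0,\\ \operatorname{round}(D_B/(\beta\tau))&\text{if $B$ is watched},\\0&\text{otherwise.}\end{cases}$$
It adds $u$ to $A$ and $|u|$ to $N$, and doubles if $N\ge R$. At positive levels we clip $u$ to $[-K,K]$. Clipping has no effect on the conditioning event.

Whether $B$ is watched does not affect $\tau$, $A$ or $N$ until $B$ ends, so we may reveal its coin at that time. Given the past,
$$\mathsf E[\tau u]=D_B,\qquad\mathsf E[\tau|u|]=|D_B|.\tag{7}$$

**Phases.** *Phase $\tau$* is the period with unit $\tau$, including the doubling that starts it. Within a phase, $\sum|u|<2R$. Hence $|A|\le5R$ at all times.

Call a block *exceptional* if it is the top block or if one of its children ended in an earlier phase. At most one exceptional block per positive level ends in a phase. These blocks contribute at most $\lambda K\le R/2$ to $N$. The other blocks that end in phase $\tau$ satisfy
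$$\sum|D_B|\ \le\ 2\sum_{B\text{ below the top}}|S_B|\,\mathbf 1[\,|S_B|\ge\tau\,]\ \le\ 2\lambda V\tau^{1-q}.$$
By (7) and Markov's inequality, $N$ reaches $R$ in phase $\tau$ with probability at most $4\lambda V/(R\tau^q)$. The only other way to leave the phase is an item larger than $R\tau$, and then $V\ge R\tau^q$. Consequently,
$$\Pr[\text{phase $\tau$ is reached}]\le\frac{16\lambda V}{R\tau^q}\qquad(\tau\ge2).\tag{8}$$

**Size.** A doubling from $\tau$ requires a block with $|S_B|\ge\tau$. So on a nonzero input, $\tau$ is at most twice the total absolute value. This bounds the estimate and shows that there are $O(\lambda^3)$ phases.

A watched block stores its level, its running sum, the running sum of its open child, and the sum of $T_{B'}$ over its finished children. This takes $O(\lambda^3)$ bits. Unwatched blocks store nothing. At most $\lambda$ blocks of positive level are open, so they use $O(1)$ bits in expectation. The rest of the state takes $O(\log R)$ bits.

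**Error.** The quantities $\tau u-D_B$ and the rounding errors of doublings are martingale differences. Let $\xi_\tau$ be their sum over phase $\tau$. Nothing is truncated in phase 1, so $\xi_1=0$.

A level-0 block causes no error. Any other block has conditional variance at most $K\tau^2\,\mathsf E|u|$. Since $\sum|u|<2R$, we have $\mathsf E\xi_\tau^2\le3KR\tau^2$, given that the phase is reached. Jensen's inequality, (8) and the von Bahr–Esseen inequality yield
$$\mathsf E|\xi|^q\le2\sum_{\tau\ge2}\frac{16\lambda V}{R\tau^q}(3KR\tau^2)^{q/2}=O(\lambda^4KR^{q/2-1})\,V.$$
Since $q<2$, some $R=(\lambda/\eta)^{O(1)}$ gives (a).

For (b), set $\chi=0$ in phase 1 and $\chi=5\sqrt{KR}\,\tau$ afterwards. By (8), $\Pr[\chi>y]=O(\lambda KR^{q/2-1})V/y^q$, which is small enough.

Between items, the error is the martingale plus the truncation errors of at most $\lambda c$ finished children of open blocks. Both vanish in phase 1. Through phase $\tau$, Doob's inequality bounds the second moment of the martingale's maximum by $16KR\tau^2$. The truncation errors total at most $\lambda c\tau\le\sqrt{KR}\,\tau$. So the largest error has $L_2$ norm at most $5\sqrt{KR}\,\tau$. ∎

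### 6.2 Merging counters

Every interval is a union of at most $2\lambda$ dyadic intervals. Therefore
$$V\le2\lambda\sum_{I\text{ dyadic}}|S_I|^q.\tag{9}$$

Suppose that element $(x,v)$ becomes the item $c_xv$, where the $c_x$ are independent symmetric random integers. Let $\mathcal E$ be a fixed family of sets of elements, with each element in at most $r$ sets. Writing $S_E$ for the sum of the items of $E$, we have
$$\mathsf E\sum_{E\in\mathcal E}|S_E|^q\le rZ,\qquad\text{where}\quad Z=\sum_x\mathsf E|c_x|^qw_x^q.\tag{10}$$
To see this, let $w_x(E)$ be the weight of $x$ within $E$. Given the magnitudes $|c_x|$,
$$\mathsf E|S_E|^q\le\Big(\sum_xc_x^2w_x(E)^2\Big)^{q/2}\le\sum_x|c_x|^qw_x(E)^q.$$
Since values are positive, $\sum_Ew_x(E)^q\le rw_x^q$, and (10) follows.

**Lemma 6.2.** Suppose that $|c_x|\le n^{O(1)}$ and $n^{-O(1)}\le\eta\le1/(16\lambda^3)$. There is a composable sketch for $\sum_xc_xw_x$ of expected size $O(\log(\lambda/\eta))$. Conditioned on an event of probability at least $1-n^{-9}$, its error has $q$th absolute moment at most $16\lambda^3\eta Z$.

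*Proof.* A state is an open counter together with a rank. An element starts a counter of rank 0 that holds its own item. To merge, close the counter of smaller rank and feed its estimate to the other as an item. On a tie, close the first operand and increase the rank of the survivor. A query closes the remaining counter.

This is union by rank, so ranks are at most $\log n$. Each element thus lies under at most $\lambda$ counters, and all items have magnitude $2^{O(\lambda^2)}$. Which counter feeds which depends only on the merge tree. Condition on the event of Lemma 6.1 for every counter.

Let $\xi_P$ be the output of counter $P$ minus the sum of its items. In order of closing, these are martingale differences, and their sum is the final error. Put $X=\sum_P\mathsf E|\xi_P|^q$, which is finite.

Consider a dyadic interval of the items of $P$. Its sum is the true sum of the elements under it, plus the errors of the counters under it. Each element and each counter lies under at most $\lambda^2$ such intervals in all. Lemma 6.1(a), inequalities (9) and (10), and the von Bahr–Esseen inequality give
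$$X\le2\lambda\eta\,(2\lambda^2Z+4\lambda^2X).$$
Hence $X\le8\lambda^3\eta Z$. The final error has $q$th absolute moment at most $2X$. ∎

### 6.3 Frequency moments

*Proof of Theorem 2.4.* If $\epsilon<1/n$, store the weights of hashed keys. Otherwise fix $q\in(p,2)$.

Indyk's sketch [15] consists of $k=O(\epsilon^{-2})$ independent sums $\sum_xG_xw_x$, where the $G_x$ are symmetric $p$-stable variables. With probability $0.9$, a fixed multiple of the median absolute value of these sums lies in $(1\pm\epsilon)\|w\|_p$. It suffices to approximate every sum to within $O(\epsilon)\|w\|_p$.

The tail bound $\Pr[|G_x|>s]=O(s^{-p})$ implies
$$\Pr\big[\|(G_xw_x)_x\|_q>s\|w\|_p\big]=O(s^{-p}).$$
Indeed, normalize $\|w\|_p=1$. Some $|G_xw_x|$ exceeds $s$ with probability $O(s^{-p})$. The $q$th powers of the other terms have expected sum $O(s^{q-p})$, so Markov's inequality applies. Choose $s=O(k)$ so that the norm bound holds for all $k$ sums with probability $0.99$.

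Let $c_x$ be $n^3G_x$ truncated toward zero to an integer and clipped to $[-n^{15},n^{15}]$. With probability $1-o(1)$ nothing is clipped. Truncation changes each rescaled sum by at most $n^{-2}$.

Condition on the magnitudes $|G_x|$ and apply Lemma 6.2 to each sum. Its rescaled error exceeds $\epsilon\|w\|_p$ with probability at most $16\lambda^3\eta(s/\epsilon)^q+n^{-9}$. This is below $1/(100k)$ for some $\eta=(\epsilon/\lambda)^{O(1)}$. The total expected size is $O(k\log(\lambda/\epsilon))$. Rescaling $\epsilon$ by a constant completes the proof. ∎

## 7 Optimal streaming sketches for subquadratic statistics

Assume (2) and fix $q\in(p,2)$. We process an element of value $v$ as $v$ elements of value 1.

### 7.1 Probes

A *probe at level $F$* is a Poissonized form of precision sampling [2]. For each key $x$ and each $t\le n$, the oracle creates a Poisson number of *atoms* of type $t$, with mean $(f(t)-f(t-1))/F$. Each atom has a uniform sign $\sigma$ and a *height* $z=w_x/t$, which grows during the stream. The probe follows $Y=\sum\sigma z$, where the sum is over all atoms.

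Put $\mu=f(W)/F$. The number of atoms of final height at least 1 is Poisson with mean $\mu$. For $\zeta\le1$, the expected number of final height at least $\zeta$ is at most
$$\mu\min\{\zeta^{-\kappa},\ \kappa\zeta^{-p},\ \Gamma/\zeta\}.\tag{11}$$
Positive heights are at least $1/n$. Summing (11) over dyadic ranges gives
$$\mathsf E\sum_{z<\zeta}z^2=O(\mu\zeta^{2-p}),\qquad\mathsf E\sum\min\{z,2\}^q=O(\mu),\qquad\mathsf E\sum\min\{z,2\}=O(\mu\Gamma\lambda).\tag{12}$$

The probe tracks $Y$ with a counter that may raise an *alarm*. For a small constant $\eta$, we require two properties on every stream, given the numbers and types of the atoms.

- (G1) The largest error before the alarm has second moment at most $\eta$.
- (G2) The alarm has probability at most $\eta\big(\sum z^q+\sum z/(\Gamma\lambda)\big)$.

We give two such counters. Below, $a_x$ is the increment of $Y$ caused by one element with key $x$.

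*Maximum size $O(\log\Gamma+\log\log n)$.* Let $M=\lceil8\Gamma\lambda/\eta^2\rceil$. Add $u=\operatorname{round}(Ma_x)$ to an integer that estimates $MY$. Raise the alarm when $\sum|u|>\eta M^2/8$. Since $\operatorname{Var}u\le\Pr[u\ne0]$, the error martingale stopped at the alarm has second moment at most $\eta M^2/8+1$. Doob's inequality gives (G1). Since $\mathsf E\sum|u|\le M\sum z$, Markov's inequality gives (G2).

*Expected size $O(\log\log n)$.* Truncate $n^2a_x$ toward zero and feed it to the counter of Lemma 6.1, with parameter $\eta^2/(8\lambda^2)$. Raise the alarm when $\chi>n^2\sqrt\eta/2$. Until then, all items are polynomially bounded. Truncation changes $Y$ by at most $1/n$. By (9) and (10), $\mathsf EV\le2\lambda^2n^{2q}\sum z^q$. So Lemma 6.1(b) gives both properties. We use $O(\log n)$ such counters in all, and condition on the event of Lemma 6.1 for each.

The probe *trips* when the alarm is raised or when its estimate of $|Y|$ reaches $1-2\epsilon$. It then retains only this fact.

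**Lemma 7.1.** There is $\mu_0>0$, depending only on $\epsilon,p,\kappa$, such that for $\mu\le\mu_0$ a probe trips with probability
$$(1\pm O(\epsilon))\,\mu\pm O(\eta/\epsilon^2).$$
For $\mu\ge1$, it fails to trip with probability $O(\mu^{-1/3})$. The implied constants depend only on $p$ and $\kappa$.

*Proof.* Put $\zeta=\epsilon^{3/(2-p)}$ and $\mu_0=\epsilon\zeta^{2p}/\kappa^2$. Call an atom *large* if its final height is at least $\zeta$. By (11), two large atoms exist with probability at most $\epsilon\mu$.

Let $Y_i'$ be the signed sum of the heights of the other atoms at time $i$, and let $v_i$ be the sum of their squared heights. Heights only increase, so $\mathsf E(Y_j'-Y_i')^4\le3(v_j-v_i)^2$ over the signs. Móricz's maximal inequality [20] states that this condition implies $\mathsf E\max_i|Y_i'|^4=O(v_{\rm final}^2)$. (Such maximal bounds were introduced to streaming in [5].) By (12) and Markov's inequality, $\max_i|Y_i'|>\epsilon$ has probability $O(\mu\zeta^{2-p}/\epsilon^2)=O(\epsilon\mu)$.

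Cut the stream when some height first reaches 1, if this happens. The cut does not depend on the signs, and all heights are then at most 2. By (G1), (G2) and (12), an alarm or an error above $\epsilon$ on the cut stream has probability $O(\eta/\epsilon^2)$.

Outside these events, the probe trips if some final height is at least 1. It does not trip if all final heights are below $1-4\epsilon$. The first condition has probability $1-e^{-\mu}$. By (11), the second fails with probability at most $(1-4\epsilon)^{-\kappa}\mu$. This proves the first claim.

For the second we use the Erdős–Littlewood–Offord inequality [11]. A sum with independent uniform signs and $m$ coefficients of magnitude at least 1 lands in a given unit interval with probability $O((m+1)^{-1/2})$. Here $m$ is Poisson with mean $\mu$, so $\Pr[|Y|\le1+y]=O(y/\sqrt\mu)$ for $y\ge1$. If the probe does not trip, then either $|Y|\le1+y$, or the error exceeds $y$ with no alarm. The latter has probability at most $y^{-2}$ by (G1). Take $y=\mu^{1/6}$. ∎

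### 7.2 Following the scale

*Proof of Theorem 2.3.* **Lower bounds.** Lemma 4.1 gives $\Omega(\log\log n)$. Suppose that $\Gamma\ge\kappa^2$ and that $a\le b$ attain $\Gamma$. By (2), $\sqrt\Gamma\le\Gamma/\kappa\le b/a$. Let $b'=\lceil b/\sqrt\Gamma\rceil$, which lies in $[a,b]$. Then $n/b'\ge\sqrt\Gamma/2$, and (2) gives
$$\frac{f(b')}{b'}\ge\frac{f(b)}{b}\cdot\frac1{\kappa\sqrt\Gamma}.$$
So Lemma 3.2 applies to $(a,b')$ with $g\ge\sqrt\Gamma/\kappa$, and the maximum size is $\Omega(\log\Gamma)$.

**Upper bounds.** Write $\|W\|=f(W)^{1/\kappa}$. By (2), $f(w)^{1/\kappa}/w$ is nonincreasing, so $f^{1/\kappa}$ is subadditive. By Minkowski's inequality, $\|\cdot\|$ is subadditive under concatenation of streams.

Divide the stream into epochs $h=0,1,\dots$. Epoch $h$ runs three fresh probes at level $2^{\kappa h}$ on its own elements $W_h$, and ends when one of them trips. We take $W_h$ to be empty if the epoch never starts.

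Given the earlier epochs, apply Lemma 7.1 to the shortest remaining prefix of norm at least $y2^h$, if there is one. This gives $\Pr[\|W_h\|>y2^h+1]=O(y^{-\kappa})$ for $y\ge1$. Hence $\mathsf E\|W_h\|=O(2^h)$.

Let $h^*=\lfloor\log\|W\|\rfloor$, let $\hat h$ be the epoch in progress when the stream ends, and let $r$ be a large constant. Each of the following holds with probability $0.99$.

- By Markov's inequality, the epochs up to $h^*-r$ have total norm at most $\epsilon\|W\|$. In particular, $\hat h>h^*-r$.
- By Lemma 7.1 with $\eta$ small, epoch $h^*+r$ never ends. So $\hat h\le h^*+r$.

For each $h$ we also run a group of $k$ independent probes at level $F_h=2^{\kappa(h+r)}/\mu_0$. The group starts with epoch $\max\{0,h-2r\}$ and is deleted when epoch $h$ ends. The output is $F_{\hat h}$ times the fraction of group $\hat h$ that has tripped.

Condition on the epochs, which are independent of the groups, and assume the two events above. Group $\hat h$ has read a suffix $W'$ with $(1-\epsilon)^\kappa f(W)\le f(W')\le f(W)$. Its parameter $\mu=f(W')/F_{\hat h}$ lies between $\mu_1=(1-\epsilon)^\kappa2^{-2\kappa r}\mu_0$ and $\mu_0$.

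Take $\eta\le\epsilon^3\mu_1$, and take $k$ to be a large multiple of $1/(\epsilon^2\mu_1)$. By Lemma 7.1 and Chebyshev's inequality, the relative error is $O(\epsilon)$ with probability $0.99$. Finally, rescale $\epsilon$ by a constant.

Since $\|W\|\le n$, we may abort if the epoch number exceeds $\log n+r$. The epoch number then takes $O(\log\log n)$ bits. Only a constant number of probes are alive at any time. The first counter of Section 7.1 gives the bound on maximum size. The second gives the bound on expected size, because the watch coins of open blocks are independent of which probes are alive. ∎

## 8 Conclusion

For monotone statistics, three growth parameters determine the optimal sketch size up to a fixed power. Sample-based sketches pay linearly for superlinear growth, and general sketches pay logarithmically. For regular subquadratic functions on streams, superlinear growth costs nothing in expected size.

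Three gaps remain. First, we have not optimized the exponent in Theorem 2.1 or the dependence on $\epsilon$ in Theorem 2.3. Second, for regular subquadratic $f$ both $Q$ and $H$ are bounded, so (6) gives composable sketches of size $O((\log\log n+\log\Gamma)^2)$. We do not know whether arbitrary merges require the square. Third, it is open whether the expected size in Theorem 2.4 can be reduced to $O(\epsilon^{-2}+\log\log n)$.
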